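\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{{\rm div\,}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp Hardy inequality at every strength of attraction]{Sharp Hardy inequality and the fractional Kolmogorov operator at every strength of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy inequality, singular drift, fractional Laplacian, heat kernel, Feller semigroup}
\subjclass[2020]{46E35 (primary), 35K08, 47D07, 60H10 (secondary)}

\begin{abstract}
We prove the exponential Hardy inequality for $(-\Delta)^{\frac\alpha2}+\nu|x|^{-\alpha}x\cdot\nabla$ on $\R^d$ with the sharp constant, an exact remainder and no lower order term, and we find all power weights for which it holds. Such a weight exists for every $\nu>0$, also above the critical value. For $1<\alpha<2$ and every $\nu>0$ the operator determines a unique Feller semigroup, whose kernel we estimate from both sides. The stochastic equation has a weak solution exactly when $\nu$ is below a second, larger threshold.
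\end{abstract}

\maketitle

\section{Introduction}

We study on $\R^d$, $d\ge2$, the Kolmogorov operator with attracting drift
\begin{equation}
\label{kolm}\tag{$\star$}
\Lambda=A+b\cdot\nabla,\qquad A=(-\Delta)^{\frac\alpha2},\qquad b=\nu q,\qquad q(x)=\frac{x}{|x|^\alpha},
\end{equation}
where $0<\alpha<2$, $\nu>0$ and $q(0):=0$. The two terms of $\Lambda$ scale in the same way, so the size of $\nu$ matters. The value
\begin{equation}
\label{nustar}\tag{$\star\star$}
\nu_\star:=2^{\alpha-1}\frac{\Gamma(\frac\alpha2)\Gamma(\frac d2)}{\Gamma(\frac{d-\alpha}2)}
\end{equation}
is called critical. Writing $\langle\cdot\rangle$ for the integral and $\langle f,g\rangle=\langle fg\rangle$, we can summarize the earlier work, for $1<\alpha<2$, as follows.

\begin{enumerate}
\item[(a)] Bogdan, Jakubowski, Lenczewska and Pietruska-Pa\l uba \cite{BJLP} found the optimal Hardy inequality for the form $\langle Au,u|u|^{p-2}\rangle$, $1<p<\infty$. It controls the drift term for $\nu$ up to a constant that is smaller than $\nu_\star$ and tends to $\nu_\star$ as $p\to\infty$.

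\item[(b)] Kinzebulatov, Sem\"enov and Szczypkowski \cite{KSS} constructed $e^{-t\Lambda}$ in $L^p$ and proved two-sided heat kernel bounds for $\nu<\nu_\star$. Their constants degenerate as $\nu\uparrow\nu_\star$.

\item[(c)] Kinzebulatov \cite{K} reached $\nu=\nu_\star$ on the torus $\Pi^d=\R^d/4\mathbb Z^d$. For a drift equal to $\nu_\star q$ in the unit ball and smooth elsewhere, the main theorem of \cite{K} states that
\begin{equation}
\label{torus}
|\langle b\cdot\nabla u,e^u\rangle|\le\langle Au,e^u\rangle+c\langle e^u\rangle,\qquad u\in C^\infty(\Pi^d),
\end{equation}
with some constant $c$. That paper leaves open the extension to $\R^d$, the existence of a semigroup at $\nu=\nu_\star$ (in particular in the Orlicz space of $\cosh-1$), and the existence of its kernel.

\item[(d)] For the stochastic equation behind $\Lambda$, Kinzebulatov and Yue \cite{KY} proved weak existence, conditional uniqueness and the Feller property for a large class of drifts. For \eqref{kolm} their result requires $\nu$ to be small. They also showed that no solution starts from the origin if $\nu$ is large.
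\end{enumerate}

We prove the sharp form of \eqref{torus} on $\R^d$, and then remove the restriction $\nu\le\nu_\star$. The second step starts from the function
\begin{equation}
\label{N}\tag{$\star\star\star$}
\mathcal N(\gamma):=2^{\alpha-1}\frac{\Gamma(\frac\gamma2)\,\Gamma(\frac{d+\alpha-\gamma}2)}{\Gamma(1+\frac{\gamma-\alpha}2)\,\Gamma(\frac{d-\gamma}2)},\qquad 0<\gamma<d.
\end{equation}
Since $\Gamma'/\Gamma$ is increasing, $\mathcal N$ decreases strictly from $+\infty$ to $0$. Thus every $\nu>0$ determines a unique $\gamma=\gamma(\nu)\in(0,d)$ with $\mathcal N(\gamma)=\nu$, and $\gamma(\nu_\star)=\alpha$. For $\gamma>\alpha$ this is the exponent of the invariant density $|x|^{\gamma-d}$ used in \cite{KSS}. The function $\mathcal N$ has no singularity at $\gamma=\alpha$, and we will see that $|x|^{\gamma-d}$ keeps its role for all $\gamma>0$.

\subsection{Main results}
Let $K(z)=c_{d,\alpha}|z|^{-d-\alpha}$ be the kernel of $A$, so that $Af(x)={\rm p.v.}\int(f(x)-f(y))K(x-y)dy$. For measurable $w>0$ put
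$$
\mathcal I(w):=\frac12\iint\big(w(x)-w(y)\big)\big(\log w(x)-\log w(y)\big)K(x-y)\,dx\,dy\in[0,\infty].
$$
Our test functions are
$$
\mathcal U:=\{v-L\ell\mid v\in C_b^2(\R^d),\ L\ge d+2\},\qquad \ell(x):=\tfrac12\log(1+|x|^2).
$$
For $u\in\mathcal U$ one has $\mathcal I(e^u)=\langle Au,e^u\rangle$. Finally, set
$$
V_\star:=\Div(\nu_\star q)=(d-\alpha)\nu_\star|x|^{-\alpha},\qquad D(s,t):=e^t-e^s-e^s(t-s)\ge0.
$$

\begin{theorem}[Sharp Hardy inequality]
\label{thm1}
Let $0<\alpha<2$. Let $w>0$ be measurable, with $|\{w>s\}|<\infty$ for all $s>0$.

{\rm(i)} With $v:=\log(|x|^{d-\alpha}w)$,
\begin{equation}
\label{identity}
\mathcal I(w)=\langle V_\star,w\rangle+\iint D\big(v(x),v(y)\big)|x|^{\alpha-d}K(x-y)\,dx\,dy.
\end{equation}

{\rm(ii)} The inequality $\langle V_\star,w\rangle\le\mathcal I(w)$ fails for some such $w$ if $V_\star$ is increased on a set of positive measure.

{\rm(iii)} Let $V\ge0$ satisfy $|\{V>s\}|\le|\{V_\star>s\}|$ for all $s>0$. Then $\langle V,w\rangle\le\mathcal I(w)$. Consequently, if $\mathsf b$ is any vector field with $(1+|x|)^{-d-2}|\mathsf b|\in L^1$ and $\Div\mathsf b\le V$ in the sense of distributions, for instance $\mathsf b=\nu_\star q$, then
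\begin{equation}
\label{hardy}
-\langle\mathsf b\cdot\nabla u,e^u\rangle\le\langle Au,e^u\rangle,\qquad u\in\mathcal U.
\end{equation}
\end{theorem}

The right-hand sides of \eqref{torus} and \eqref{hardy} are translation invariant. So both inequalities pass, with the same constants, to averages of translates of the drift, and in particular to its mollifications.

The same argument recovers \eqref{torus} and shows that $\nu_\star$ is optimal there.

\begin{corollary}
\label{cor1}
Let $0<\alpha<2$, and let $b$ be a vector field on $\Pi^d$ that equals $\nu q$ in the unit ball and is smooth away from $0$. Then \eqref{torus} holds with some $c$ if and only if $\nu\le\nu_\star$.
\end{corollary}

With a weight, there is a Hardy inequality for every $\nu$.

\begin{theorem}[Hardy inequality for all coupling constants]
\label{thm2}
Let $0<\alpha<2$, $\nu>0$, $0\le a<d$ and $c\ge0$. The inequality
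\begin{equation}
\label{weighted}
-\nu\big\langle q\cdot\nabla u,e^u|x|^{-a}\big\rangle\le\big\langle Au,e^u|x|^{-a}\big\rangle+c\big\langle e^u|x|^{-a}\big\rangle
\end{equation}
holds for all $u\in\mathcal U$ if and only if
$$
\text{either}\quad\nu\le\nu_\star\ \text{ and }\ a\le d-\alpha,\qquad\text{or}\quad\nu>\nu_\star\ \text{ and }\ a=d-\gamma(\nu).
$$
If $a\ge d+1-\alpha$, the left-hand side is a principal value at the origin.
\end{theorem}

The weight singled out by Theorem \ref{thm2} governs the semigroup. Let $C_\infty$ be the space of continuous functions vanishing at infinity, and let
$$
\mathcal D:=\{f\in C_c^\infty(\R^d)\mid f\text{ is constant near }0\}.
$$
Then $\mathcal D$ is dense in $C_\infty$ and $\Lambda\mathcal D\subset C_\infty$. A Feller semigroup is a positive contraction $C_0$ semigroup on $C_\infty$.

\begin{theorem}[Semigroup and heat kernel]
\label{thm3}
Let $1<\alpha<2$ and let $\nu>0$ be arbitrary.

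{\rm(i)} There is exactly one Feller semigroup $P_t$ whose generator extends $-\Lambda|_{\mathcal D}$.

{\rm(ii)} If $b_n\in C_b^\infty$ and $b_n\to b$ locally uniformly in $\R^d\setminus\{0\}$, then $e^{-t(A+b_n\cdot\nabla)}\to P_t$ strongly in $C_\infty$, locally uniformly in $t\ge0$.

{\rm(iii)} $P_t(x,dy)=p(t,x,y)dy$ is a probability measure, and for all $t>0$, $x\in\R^d$ and a.e.\ $y$,
\begin{equation}
\label{hk}
C^{-1}\le\frac{p(t,x,y)}{e^{-tA}(x-y)\,\big(1\wedge t^{-\frac1\alpha}|y|\big)^{\gamma-d}}\le C.
\end{equation}
Moreover, $|P_tf(x)-P_tf(x')|\le C(t^{-\frac1\alpha}|x-x'|)^\theta\|f\|_\infty$ for bounded Borel $f$. The constants $C,\theta>0$ depend only on $d,\alpha,\nu$.
\end{theorem}

Let $\|f\|_{\cosh-1}:=\inf\{s>0\mid\langle\cosh(f/s)-1\rangle\le1\}$, and let $\mathbb H$ be the closure of $C_c^\infty(\R^d)$ in this norm. The next corollary answers, on $\R^d$, the question of \cite{K} about the Orlicz space.

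\begin{corollary}
\label{cor2}
Let $1<\alpha<2$. For every $\nu>0$, $P_t$ defines a $C_0$ semigroup on $\mathbb H$. If $\nu\le\nu_\star$, then also
$$
\langle e^{P_tf}\rangle\le\langle e^f\rangle,\qquad f\in\mathcal U,\quad t>0.
$$
\end{corollary}

Finally, consider the equation
\begin{equation}
\label{sde}
X_t=x-\int_0^tb(X_s)ds+Z_t,\qquad t\ge0.
\end{equation}
A weak solution is a pair $(X,Z)$ of adapted c\`adl\`ag processes on a filtered probability space such that $Z$ is a L\'evy process for the filtration, with generator $-A$, and such that a.s.\ $\int_0^t|b(X_s)|ds<\infty$ and \eqref{sde} holds for all $t$. Put
$$
\nu_\sharp:=\mathcal N(\alpha-1)=2^{\alpha-1}\frac{\Gamma(\frac{\alpha-1}2)\Gamma(\frac{d+1}2)}{\sqrt\pi\,\Gamma(\frac{d+1-\alpha}2)}>\nu_\star.
$$

\begin{theorem}[Stochastic equation]
\label{thm4}
Let $1<\alpha<2$ and $x\in\R^d$.

{\rm(i)} If $\nu<\nu_\sharp$, then \eqref{sde} has a weak solution, unique in law. It is a Markov process with transition semigroup $P_t$.

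{\rm(ii)} If $\nu\ge\nu_\sharp$, then \eqref{sde} has no weak solution.

{\rm(iii)} Let $x\ne0$. The event that $\inf_{s\le t}|X_s|=0$ for some $t$ has probability $0$ if $\nu\le\nu_\star$, and probability $1$ if $\nu_\star<\nu<\nu_\sharp$.
\end{theorem}

\subsection{Remarks}
1.~The test function $e^u$ is the idea of \cite{K}. Identity \eqref{identity} is a ground state representation in the tradition of \cite{FLS,BDK}. It is the $p=\infty$ endpoint of the identity in \cite{BJLP}, and the inequality $\langle V_\star,w\rangle\le\mathcal I(w)$ can also be reached by applying \cite{BJLP} to $w^{1/p}$. We prove it directly, using a homogeneous truncation of the kernel as in \cite{BDS}. Part (iii) uses the layer cake argument of Almgren and Lieb \cite{AL}. Since $w$ needs no regularity, there is no separate a posteriori version as in \cite{K}.

2.~On $\R^d$ it is $e^u$ that has to decay, not $u$. For $u=\tau f$ with $0\le f\in C_c^\infty$, $f\not\equiv0$ and $\tau\downarrow0$, the left-hand side of \eqref{hardy} with $\mathsf b=\nu q$ is positive of order $\tau$, while the right-hand side is of order $\tau^2$.

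3.~For $\nu<\nu_\star$, bounds \eqref{hk} are due to \cite{KSS}, and we keep their idea of a weighted (``desingularizing'') $L^1$ estimate. Their proof also needs a Sobolev embedding, which is lost at $\nu_\star$. We replace it by the maximum principle at a touching point, where the drift term vanishes however large $\nu$ is. Arguments of this kind are known from Silvestre \cite{S} and Constantin and Vicol \cite{CV}. To regularize $b$ we mollify the density and the flux separately, as in \cite[Sect.\,8.1]{AGS}.

4.~The counterexample in \cite{KY} is, in our notation, the case $x=0$, $\nu>\nu_\sharp$ of Theorem \ref{thm4}(ii), and we use a power of $|x|$ as they do. Theorem \ref{thm4} shows that their bound is the exact threshold, and settles the endpoint and the other starting points.

\subsection{Further discussion}
(\textit{i}) The value $\nu_\star$ is where the unweighted inequality fails and where the process starts to reach the origin. The semigroup exists beyond it. For $\alpha=2$ formula \eqref{N} reads $\mathcal N(\gamma)=d-\gamma$, so that $\nu_\star=d-2$, $\nu_\sharp=d-1$, and $\gamma$ is positive only for $\nu<d$. See \cite{FJ} for the Brownian two-particle process. For $\alpha<2$ the function $\mathcal N$ is unbounded, and Step 2 of the proof of Proposition \ref{prop_uniq} shows that the jumps keep the process from sticking to the origin.

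(\textit{ii}) We do not address pathwise uniqueness after the process has reached the origin, the semigroup for $\alpha\le1$, or the thresholds for systems of three or more particles.

\section{Notations and auxiliary results used in the proofs}

1.~$B_r$ is the ball of radius $r$ centred at $0$. We write $\langle\rho,f\rangle=\int f\,d\rho$ for a measure $\rho$. The constants in $\lesssim$ and $\approx$ depend only on $d,\alpha,\nu$. We fix a radial non-increasing $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and a radial mollifier $\eta_\eps\ge0$, $\eta_\eps=\eps^{-d}\eta_1(\cdot/\eps)$, supported in $B_\eps$. Put
$$
\varphi(x):=|x|^{\gamma-d},\qquad\Phi(x):=(1\wedge|x|)^{\gamma-d},\qquad\gamma=\gamma(\nu).
$$

2.~For $-\alpha<\beta<d$ and $x\ne0$ we have the classical formula (see \cite{L}, and \cite{BDK} for $0<\beta<d-\alpha$; the full range follows by analyticity in $\beta$)
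\begin{equation}
\label{power}
A|x|^{-\beta}=\kappa_\beta|x|^{-\beta-\alpha},\qquad\kappa_\beta:=\frac{2^\alpha\Gamma(\frac{\beta+\alpha}2)\Gamma(\frac{d-\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac{d-\beta-\alpha}2)}.
\end{equation}
In particular $A|x|^{\alpha-d}=0$. Differentiation at $\beta=0$ gives $A\log|x|=-\nu_\star|x|^{-\alpha}$. The last formula, and \eqref{power} for $\beta<d-\alpha$, also hold in the sense of distributions on $\R^d$, because both sides are homogeneous of degree greater than $-d$. Since $\kappa_{d-\gamma}=\kappa_{\gamma-\alpha}=(\gamma-\alpha)\mathcal N(\gamma)$,
\begin{equation}
\label{harm}
\Lambda|x|^{\alpha-\gamma}=0,\qquad\Lambda\log|x|=(\nu-\nu_\star)|x|^{-\alpha},\qquad x\ne0.
\end{equation}

3.~Let $\psi(x):=(1+|x|^2)^{-\frac{d+\alpha}2}$ and $\psi_t(x):=t^{-\frac d\alpha}\psi(t^{-\frac1\alpha}x)$. It is well known that $e^{-tA}(x)\approx\psi_t(x)$. We will use the elementary bounds
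\begin{equation}
\label{psi}
\psi(x)\psi(y)\lesssim\psi(x-y),\qquad\psi*\psi\lesssim\psi,\qquad|\nabla\psi|+|\nabla^2\psi|\lesssim\psi\lesssim K,
\end{equation}
\begin{equation}
\label{Abound}
|Af(x)|\lesssim\sup_{x+B_1}\big(|f|+|\nabla^2f|\big)+(\psi*|f|)(x).
\end{equation}

\begin{lemma}
\label{lem_inv}
Let $0<\alpha<2$, $\nu>0$. If $f\in C^2$ and $|f|+|\nabla f|+|\nabla^2f|\le C(1+|x|)^{-d-2}$, then $\langle\Lambda f,\varphi\rangle=0$, the drift term being a principal value at the origin.
\end{lemma}

\begin{proof}
Since $q$ is odd, the claim is that
$$
\big\langle Af,|x|^{\gamma-d}\big\rangle+\mathcal N(\gamma)\big\langle q\cdot(\nabla f-\mathbf 1_{B_1}\nabla f(0)),|x|^{\gamma-d}\big\rangle=0.
$$
By \eqref{Abound}, $|Af|\le C\psi$. So the integrals converge absolutely, and the left-hand side is analytic in the strip $0<{\rm Re}\,\gamma<d$. For $\alpha<\gamma<d$, \eqref{power} and integration by parts show that it equals $(\kappa_{d-\gamma}-(\gamma-\alpha)\mathcal N(\gamma))\langle f,|x|^{\gamma-d-\alpha}\rangle=0$.
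\end{proof}

4.~Let $1<\alpha<2$ and $\mathsf b\in C_b^\infty$. Then $e^{-t(A+\mathsf b\cdot\nabla)}$ denotes the transition semigroup of \eqref{sde} with drift $\mathsf b$. It is a conservative Feller semigroup, preserves $C_b^k$, and gives classical solutions of the Kolmogorov equation for data in $C_b^2$.

We also use interior regularity. Let $1<\alpha<2$, let $v$ be bounded in a ball $B$ with centre $x_0$, and let $(\psi*|v|)(x_0)<\infty$. Suppose that $(\lambda+A+\mathsf b\cdot\nabla)v=g$ in $B$ in the sense of distributions, with $\mathsf b$ and $g$ smooth in $B$. Then $v$ is smooth in $B$. Its derivatives on smaller balls are bounded in terms of $\sup_B|v|$, $(\psi*|v|)(x_0)$, a bound on $|\lambda|$ and the $C^k(B)$ norms of $\mathsf b,g$. This is the usual bootstrap. For a cutoff $\chi$, the commutator $[A,\chi]$ has order $\alpha-1$, and $K$ is smooth away from $0$. Hence $v\in H^s_\loc(B)$ implies $(1+A)(\chi v)\in H^{s-1}$, that is, $v\in H^{s+\alpha-1}_\loc(B)$.

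5.~We quote three more results.

-- The fractional Hardy inequality \cite{H,FLS}: for $f\in L^2$,
\begin{equation}
\label{herbst}
\kappa_{\frac{d-\alpha}2}\langle|x|^{-\alpha},f^2\rangle\le\frac12\iint(f(x)-f(y))^2K(x-y)\,dx\,dy.
\end{equation}

-- The rearrangement inequalities \cite[Ch.\,3]{LL}: $\langle f,g\rangle\le\langle f^*,g^*\rangle$ and $\langle f,k*g\rangle\le\langle f^*,k^**g^*\rangle$ for non-negative $f,g,k$ vanishing at infinity in measure. Here $f^*$ is the symmetric decreasing rearrangement.

-- The Trotter--Kato theorem \cite[III.4.9]{EN}: if the resolvents of a sequence of contraction $C_0$ semigroups converge strongly, at one point $\lambda>0$, to an operator $R$ with dense range, then the semigroups converge strongly and locally uniformly in $t$ to a $C_0$ semigroup whose resolvent at $\lambda$ is $R$.

\section{Proof of Theorem \ref{thm1}}

\textit{Step 1.} For any positive $h$ and $w=he^v$, the definition of $D$ gives
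\begin{equation}
\label{picone}
\begin{split}
(w(x)-w(y))\log\frac{w(x)}{w(y)}={}&(w(x)-w(y))\log\frac{h(x)}{h(y)}+\Big(\frac{w(x)}{h(x)}-\frac{w(y)}{h(y)}\Big)(h(x)-h(y))\\
&+h(x)D(v(x),v(y))+h(y)D(v(y),v(x)).
\end{split}
\end{equation}
Take $h=|x|^{\alpha-d}$, and assume first that $\langle V_\star,w\rangle<\infty$. For $0<\delta<\frac12$ let
$$
K_\delta(x,y):=K(x-y)\mathbf 1_{\{|x-y|>\delta(|x|+|y|)\}}.
$$
By homogeneity and rotation invariance,
$$
\int\Big(\log\frac{h(x)}{h(y)}+1-\frac{h(y)}{h(x)}\Big)K_\delta(x,y)\,dy=c_\delta|x|^{-\alpha},
$$
and the integrals of $|\log\frac{h(x)}{h(y)}|$ and $|1-\frac{h(y)}{h(x)}|$ are also finite multiples of $|x|^{-\alpha}$. We may therefore integrate \eqref{picone} against $\frac12K_\delta$ and use symmetry. This gives \eqref{identity} with $K_\delta$ in place of $K$ and $c_\delta|x|^{-\alpha}$ in place of $V_\star$.

For $|x|=1$, the set removed by the truncation lies between the balls with centre $x$ and radii $\frac{2\delta}{1+\delta}$ and $\frac{2\delta}{1-\delta}$. The shell between them contributes $O(\delta^{2-\alpha})$. Hence
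$$
c_\delta\to(A\log h+Ah/h)(x)=(d-\alpha)\nu_\star,
$$
and \eqref{identity} follows by monotone convergence.

If $\langle V_\star,w\rangle=\infty$, use $(s-t)\log\frac st\ge4(\sqrt s-\sqrt t)^2$ and apply \eqref{herbst} to $f_n=(\sqrt w-\frac1n)_+\wedge n\in L^2$. Letting $n\to\infty$ gives $\mathcal I(w)=\infty$. This proves (i).

\textit{Step 2.} Let $v_n=-\frac1n|\log|x||$ and $w_n=he^{v_n}$, so that $\langle V_\star,w_n\rangle<\infty$. Since $D(s,t)\le\frac12(t-s)^2e^{s+|t-s|}$, for $n\ge2/\alpha$ we have
$$
\int D(v_n(x),v_n(y))K(x-y)dy\le\frac{e^{v_n(x)}}{2n^2}\int\log^2\frac{|y|}{|x|}\,\Big(\frac{|y|}{|x|}\vee\frac{|x|}{|y|}\Big)^{\frac\alpha2}K(x-y)dy=\frac{Ce^{v_n(x)}}{n^2|x|^{\alpha}}.
$$
So the remainder in \eqref{identity} is at most $Cn^{-2}\langle e^{v_n}|x|^{-d}\rangle=C'/n$. If $V\ge V_\star$ and $\langle V,w_n\rangle\le\mathcal I(w_n)$ for all $n$, then $\langle V-V_\star,w_n\rangle\to0$. As $w_n\uparrow h$, we get $V=V_\star$ a.e. This proves (ii).

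\textit{Step 3.} Let $E_s=\{w>s\}$. Writing $w(x)-w(y)=\int_0^\infty(\mathbf 1_{E_s}(x)-\mathbf 1_{E_s}(y))ds$, and the difference of logarithms in the same way with $dt/t$, we obtain
$$
\mathcal I(w)=\int_0^\infty\!\!\int_0^\infty\big\langle\mathbf 1_{E_{s\vee t}},K*(1-\mathbf 1_{E_{s\wedge t}})\big\rangle\,ds\,\frac{dt}t.
$$
With $K\wedge n$ in place of $K$, the integrand equals
$$
|E_{s\vee t}|\,\|K\wedge n\|_1-\big\langle\mathbf 1_{E_{s\vee t}},(K\wedge n)*\mathbf 1_{E_{s\wedge t}}\big\rangle,
$$
which does not increase under rearrangement. Letting $n\to\infty$ gives $\mathcal I(w^*)\le\mathcal I(w)$. Since $V^*\le V_\star$, part (i) yields
$$
\langle V,w\rangle\le\langle V_\star,w^*\rangle\le\mathcal I(w^*)\le\mathcal I(w).
$$

\textit{Step 4.} Let $u\in\mathcal U$, $0\le a<d-\alpha$ and $w=e^u|x|^{-a}$. Truncate $K$ to $|x-y|>\delta$. The truncated operator applied to $u$ is bounded uniformly in $\delta$, and applied to $\log|x|$ it is bounded by $C|x|^{-\alpha}$. Symmetrizing and letting $\delta\downarrow0$, we get
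\begin{equation}
\label{Iw}
\mathcal I(w)=\langle A\log w,w\rangle=\langle Au,w\rangle+a\nu_\star\langle|x|^{-\alpha},w\rangle.
\end{equation}
In particular $\mathcal I(e^u)=\langle Au,e^u\rangle$. Testing $\Div\mathsf b\le V$ with $\zeta(\cdot/R)e^u$ and letting $R\to\infty$ gives $-\langle\mathsf b\cdot\nabla u,e^u\rangle\le\langle V,e^u\rangle$. Now \eqref{hardy} follows from Step 3.\hfill\qed

\section{Proof of Theorem \ref{thm2}}

Put $\omega=|x|^{-a}$ and $s_0=d-\alpha-a$. Then \eqref{weighted} reads $\langle\Lambda u,e^u\omega\rangle\ge-c\langle e^u\omega\rangle$.

\textit{Step 1: sufficiency.} We may take $c=0$. Let $a=d-\gamma$. We have
$$
\Lambda e^u(x)=e^{u(x)}\Lambda u(x)-\int D(u(x),u(y))K(x-y)dy.
$$
Lemma \ref{lem_inv} with $f=e^u$ gives
$$
\langle\Lambda u,e^u\varphi\rangle=\iint D(u(x),u(y))\varphi(x)K(x-y)\,dx\,dy\ge0.
$$
Now let $\nu\le\nu_\star$, $s_0>0$ and $w=e^u\omega$. By \eqref{Iw} and Theorem \ref{thm1}, $\langle Au,w\rangle\ge s_0\nu_\star\langle|x|^{-\alpha},w\rangle$. Integration by parts gives $-\langle q\cdot\nabla u,w\rangle=s_0\langle|x|^{-\alpha},w\rangle$. This proves \eqref{weighted}. The case $s_0=0$ follows by letting $a\uparrow d-\alpha$.

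\textit{Step 2: scaling.} Assume \eqref{weighted}. Let
$$
U=\tau\zeta,\ \tau\in\R,\quad\text{if }s_0<0;\qquad U=-s\ell,\ s>s_0,\quad\text{if }s_0\ge0.
$$
We claim that
\begin{equation}
\label{U}
\langle\Lambda U,e^U\omega\rangle\ge0.
\end{equation}
The function $\ell-\log|x|$ is locally integrable, and its $k$-th derivatives are $O(|x|^{-2-k})$ at infinity. So $\Lambda\ell$ is bounded and, by \eqref{harm},
\begin{equation}
\label{Lell}
\Lambda\ell=(\nu-\nu_\star)|x|^{-\alpha}+O(|x|^{-\alpha-1}),\qquad|x|\to\infty.
\end{equation}
Thus the integral in \eqref{U} converges absolutely.

Apply \eqref{weighted} to $u_\eps=U(\cdot/\eps)-(d+2)\ell\in\mathcal U$. After a change of variables,
$$
\big\langle\Lambda U,e^Ue^{-(d+2)\ell(\eps\,\cdot)}\omega\big\rangle\ge-C\eps^{-s_0}\langle e^{u_\eps}\omega\rangle.
$$
If $s_0<0$, then $\langle e^{u_\eps}\omega\rangle$ is bounded. If $s_0\ge0$, fix $s_0<s'<s\wedge(d-a)$. Then $e^{U(x/\eps)}\le(\eps/|x|)^{s'}$, so $\langle e^{u_\eps}\omega\rangle=O(\eps^{s'})$. In both cases the right-hand side tends to $0$ as $\eps\downarrow0$, which proves \eqref{U}.

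\textit{Step 3: necessity.} Let $s_0\ge0$. By \eqref{Lell},
$$
\langle\Lambda U,e^U\omega\rangle=-s\Big(\frac{(\nu-\nu_\star)|S^{d-1}|}{s-s_0}+O(1)\Big),\qquad s\downarrow s_0.
$$
So \eqref{U} forces $\nu\le\nu_\star$.

Let $s_0<0$, and put $\nu':=\mathcal N(d-a)>\nu_\star$. Lemma \ref{lem_inv} for the coupling constant $\nu'$ gives
$$
\langle\Lambda U,e^U\omega\rangle=\tau(\nu-\nu')\langle q\cdot\nabla\zeta,\omega\rangle+O(\tau^2).
$$
Here $\langle q\cdot\nabla\zeta,\omega\rangle<0$, and $\tau$ may have either sign. So $\nu=\nu'$, that is, $a=d-\gamma(\nu)$.\hfill\qed

\section{Proof of Theorem \ref{thm3}}

From now on $1<\alpha<2$, except in Section \ref{sect_cor1}. We first regularize the drift so that the invariant density stays explicit. Let $j:={\rm p.v.}\,b\varphi$, a homogeneous distribution, and for $0<\eps<\infty$ put
$$
\varphi_\eps:=\varphi*\eta_\eps,\qquad b_\eps:=\frac{j*\eta_\eps}{\varphi_\eps},\qquad\Lambda_\eps:=A+b_\eps\cdot\nabla,\qquad P^\eps_t:=e^{-t\Lambda_\eps}.
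$$
Lemma \ref{lem_inv}, applied to translates of $\eta_\eps$, says that
\begin{equation}
\label{inv}
\Lambda_\eps^*\varphi_\eps=0,\qquad\text{where }\Lambda_\eps^*f:=Af-\Div(b_\eps f).
\end{equation}
By homogeneity, $\varphi_\eps=\eps^{\gamma-d}\varphi_1(\cdot/\eps)$ and $b_\eps=\eps^{1-\alpha}b_1(\cdot/\eps)$. Hence
\begin{equation}
\label{reg}
\varphi_\eps\approx(\eps+|x|)^{\gamma-d},\quad|\nabla^k\varphi_\eps|\le C_k(\eps+|x|)^{\gamma-d-k},\quad|\nabla^kb_\eps|\le C_k(\eps+|x|)^{1-\alpha-k}.
\end{equation}
Also $b_\eps\to b$ in $C^1_\loc(\R^d\setminus\{0\})$ as $\eps\downarrow0$. Set
$$
\Phi_\eps(y):=1+\Big(\frac{1+\eps}{|y|+\eps}\Big)^{d-\gamma}.
$$
Then $1\le\Phi_\eps\le2\Phi$, and $\Phi_\eps\to1+\varphi\approx\Phi$ as $\eps\downarrow0$.

\begin{proposition}
\label{prop_hk}
For all $\eps,t>0$, $x\in\R^d$ and $0\le f\in C_c^\infty$, with $r=t^{\frac1\alpha}$,
$$
P_t^\eps f(x)\approx\int\psi_t(x-y)\,\Phi_{\eps/r}(y/r)f(y)\,dy.
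$$
\end{proposition}

\begin{proof}
Since $P^\eps_tf(x)=P_1^{\eps/r}(f(r\,\cdot))(x/r)$, we may take $t=1$. Let $f\not\equiv0$, and put
$$
u(t):=P^\eps_tf,\qquad M_0:=\psi*(f\Phi_\eps),\qquad M:=\zeta M_0(0)+(1-\zeta)M_0.
$$
We must show that $u(1)\approx M_0$. By \eqref{psi}, $M\approx M_0$ and
\begin{equation}
\label{M1}
\psi*M\lesssim M,\qquad\psi(x)M(0)\lesssim M(x),\qquad M(x)\approx M(x')\ \text{ if }|x-x'|\le1.
\end{equation}
Also $|\nabla M|+|\nabla^2M|\lesssim M$. The function $M$ is constant on $B_1$, and $|b_\eps|\lesssim1$ outside $B_1$. So \eqref{Abound} gives
\begin{equation}
\label{M2}
|\Lambda_\eps M|\lesssim M.
\end{equation}

\textit{Step 1: weighted $L^1$ estimate.} Let $\tilde\varphi=(1+\eps)^{d-\gamma}\varphi_\eps$ and, for fixed $z\in\R^d$,
$$
W:=\psi(z)\zeta\tilde\varphi+(1-\zeta)\psi(\cdot-z)\approx\psi(\cdot-z)\Phi_\eps.
$$
By \eqref{reg}, $(1-\zeta)\tilde\varphi$ is bounded in $C_b^2$, and $b_\eps,\Div b_\eps$ are bounded outside $B_1$, uniformly in $\eps$. So by \eqref{inv},
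$$
|\Lambda_\eps^*(\zeta\tilde\varphi)|=|\Lambda_\eps^*((1-\zeta)\tilde\varphi)|\lesssim1.
$$
Outside $B_3$ we have $|\Lambda_\eps^*(\zeta\tilde\varphi)|=K*(\zeta\tilde\varphi)\lesssim\psi$, because $\langle\zeta\tilde\varphi\rangle\lesssim\langle\zeta\Phi\rangle<\infty$. Thus $|\Lambda^*_\eps(\zeta\tilde\varphi)|\lesssim\psi$ everywhere. Using \eqref{Abound} for the second term of $W$, we get
$$
|\Lambda_\eps^*W|\lesssim\psi(z)\psi+\psi(\cdot-z)\lesssim W.
$$
Since $\frac d{dt}\langle u,W\rangle=-\langle u,\Lambda_\eps^*W\rangle$, Gronwall's lemma gives $\langle u(t),W\rangle\approx\langle f,W\rangle$ for $0\le t\le1$. In other words,
\begin{equation}
\label{L1}
\psi*(u(t)\Phi_\eps)\approx M,\qquad0\le t\le1.
\end{equation}

\textit{Step 2: upper bound.} Fix $\delta>0$ and let $M_\delta=M+\delta$. Since $u\in C([0,1],C_\infty)$, the function $t^{d/\alpha}u/M_\delta$ attains its maximum $S>0$ over $[0,1]\times\R^d$ at some $(t_0,x_0)$ with $t_0>0$. The function $h=St^{-d/\alpha}M_\delta-u$ is non-negative and vanishes at $(t_0,x_0)$. At this point $\partial_th\le0$ and $\nabla h=0$, so
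\begin{equation}
\label{touch}
(\partial_t+\Lambda_\eps)h(t_0,x_0)\le-\int h(t_0,y)K(x_0-y)\,dy.
\end{equation}
Put $Q=St_0^{-d/\alpha}M_\delta(x_0)$. By \eqref{M2}, the left-hand side is at least $-C_1t_0^{-1}Q$.

On the right we keep only the ball $x_0+B_r$, $r\le1$, where $K(x_0-y)\ge c_{d,\alpha}r^{-d-\alpha}$. By \eqref{L1}, the integral of $u(t_0)$ over this ball is $\lesssim M(x_0)$. With \eqref{M1} we obtain
$$
c_2r^{-\alpha}Q\le C_1t_0^{-1}Q+C_3r^{-d-\alpha}M(x_0).
$$
Choose $r=c_4t_0^{1/\alpha}$, where $c_4\le1$ and $c_2c_4^{-\alpha}\ge C_1+1$. Then $Q\lesssim t_0^{-d/\alpha}M(x_0)$, so $S\lesssim1$. Letting $\delta\downarrow0$,
\begin{equation}
\label{up}
u(t)\lesssim t^{-\frac d\alpha}M,\qquad0<t\le1.
\end{equation}

\textit{Step 3: removing the weight.} Let $\frac12\le t\le1$ and $0<r\le1$. Split the integral in \eqref{L1} at $|y|=r$, and use \eqref{up} inside $B_r$:
$$
M(x)\lesssim r^{\gamma-d}(\psi*u(t))(x)+\psi(x)M(0)\int_{B_r}|y|^{\gamma-d}dy.
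$$
By \eqref{M1}, the last term is $\lesssim r^\gamma M(x)$. Since $\gamma>0$, it is absorbed for small $r$. So
\begin{equation}
\label{unw}
\psi*u(t)\gtrsim M,\qquad\tfrac12\le t\le1.
\end{equation}

\textit{Step 4: lower bound.} For $\delta,\tau>0$ let $h=u+\delta-\tau(t-\frac12)M$ on $[\frac12,1]\times\R^d$. It is positive at $t=\frac12$ and for large $|x|$. If it is not positive everywhere, let $t_0$ be the first time at which it vanishes, say at $x_0$. Then \eqref{touch} holds. Its left-hand side is at least $-C\tau M(x_0)$ by \eqref{M2}. By $K\gtrsim\psi$, \eqref{unw} and \eqref{M1}, its right-hand side is at most $-(c-C\tau)M(x_0)$. This is impossible for $\tau=c/(4C)$. Letting $\delta\downarrow0$ gives $u(1)\ge\frac\tau2M$.
\end{proof}

\begin{proposition}
\label{prop_hol}
There is $\theta\in(0,1)$, depending only on $d,\alpha,\nu$, such that $[P_t^\eps f]_\theta\lesssim t^{-\frac\theta\alpha}\|f\|_\infty$ for all $\eps,t>0$ and $f\in C_c^\infty$. Here $[\,\cdot\,]_\theta$ is the H\"older seminorm on $\R^d$.
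\end{proposition}

\begin{proof}
Let $r=|x-x'|>0$, $s=r^\alpha$ and $\mu=P_s^\eps(x,\cdot)-P_s^\eps(x',\cdot)$. By Proposition \ref{prop_hk}, $P_s^\eps(x,\cdot)\ge cP_s^\eps(x',\cdot)$ with $0<c<1$. So $\mu^+$ and $\mu^-$ have the same mass $m\le1-c$. By the same proposition and $\alpha>1$, $\int|y-x|\,d|\mu|\le Cr$. If $m>0$, Jensen's inequality gives, for bounded H\"older $g$,
$$
|\langle\mu,g\rangle|\le\frac{[g]_\theta}m\iint|y-z|^\theta\,\mu^+(dy)\mu^-(dz)\le[g]_\theta\,m^{1-\theta}(Cr)^\theta\le\vartheta\,[g]_\theta\,r^\theta,
$$
where $\vartheta=(1-c)^{1-\theta}C^\theta$. Fix $\theta$ so small that $\vartheta<1$, and then $\delta\in(0,1)$ so small that $\vartheta':=\vartheta(1-\delta)^{-\theta/\alpha}<1$.

For $T>0$, the quantity $S=\sup_{0<t\le T}t^{\theta/\alpha}[P_t^\eps f]_\theta$ is finite because $b_\eps$ is smooth. If $s\le\delta t$, we take $g=P^\eps_{t-s}f$ above. Otherwise we use $\|P^\eps_tf\|_\infty\le\|f\|_\infty$. The result is
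$$
S\le\max\big(\vartheta'S,\ 2\delta^{-\theta/\alpha}\|f\|_\infty\big),
$$
which proves the claim.
\end{proof}

Fix $\lambda>0$ and $g\in C_c^\infty$, and let $u_\eps=(\lambda+\Lambda_\eps)^{-1}g$. By Proposition \ref{prop_hol}, along some sequence $\eps\downarrow0$ the functions $u_\eps$ converge locally uniformly to a continuous function $u$ with $\lambda\|u\|_\infty\le\|g\|_\infty$. By interior regularity, $u$ is smooth in $\R^d\setminus\{0\}$, its derivatives are bounded outside every neighbourhood of $0$, and
\begin{equation}
\label{ell}
(\lambda+\Lambda)u=g\quad\text{in }\R^d\setminus\{0\}.
\end{equation}
For $\nu>\nu_\star$ we need to know which boundary condition $u$ satisfies at the origin. In this case put
$$
\sigma:=\alpha-\gamma\in(0,\alpha),\qquad H(x):=|x|^\sigma.
$$

\begin{lemma}
\label{lem_bc}
If $\nu>\nu_\star$, then $u(x)-u(0)=o(|x|^\sigma)$ as $x\to0$.
\end{lemma}

\begin{proof}
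\textit{Step 1.} For $0<|x|<1$, \eqref{harm} gives $\Lambda(H\wedge1)=K*(H-1)_+\ge c>0$, while $|\Lambda u|\le2\|g\|_\infty$. Let $C$ be large. The continuous functions $\pm(u-u(0))-C(H\wedge1)$ are non-positive at $0$ and outside $B_1$. They cannot have a positive maximum in $B_1\setminus\{0\}$, because $\Lambda$ of them is negative there. Hence $|u-u(0)|\le CH$ on $\R^d$.

\textit{Step 2.} Let $a=\limsup_{x\to0}(u(x)-u(0))/H(x)$. Choose $x_n\to0$ realizing this limit, with $r_n=|x_n|$ and $x_n/r_n\to e$. The functions $v_n(x)=r_n^{-\sigma}(u(r_nx)-u(0))$ satisfy $|v_n|\le CH$ and
$$
(\lambda r_n^\alpha+\Lambda)v_n=r_n^\gamma\big(g(r_n\,\cdot)-\lambda u(0)\big)\quad\text{in }\R^d\setminus\{0\}.
$$
By interior regularity, a subsequence converges in $C^2_\loc(\R^d\setminus\{0\})$ to a function $v$. Since $\sigma<\alpha$, dominated convergence gives $\Lambda v=0$ there. By the choice of $a$, we have $v\le aH$ with equality at $e$. Therefore
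$$
0=\Lambda(aH-v)(e)=-\int(aH-v)(y)K(e-y)\,dy,
$$
and so $v=aH$.

\textit{Step 3.} We have $|u_\eps(0)-P^\eps_tu_\eps(0)|\le2t\|g\|_\infty$. By Proposition \ref{prop_hk}, for each $t$ the measures $P^\eps_t(0,\cdot)$ converge weakly, along a further subsequence, to a probability measure $\pi_t$ with density $\approx\psi_t(y)\Phi(t^{-1/\alpha}y)$. Thus $|\langle\pi_t,u-u(0)\rangle|\le2t\|g\|_\infty$.

Take $t=r_n^\alpha$ and rescale. We obtain densities $k_n\approx\psi\Phi$ with $|\langle k_n,v_n\rangle|\le2r_n^\gamma\|g\|_\infty\to0$. As $H\psi\Phi\in L^1$, dominated convergence gives $\langle k_n,v_n-aH\rangle\to0$. But $\langle k_n,H\rangle\gtrsim1$, so $a=0$. The same argument applies to $-u$.
\end{proof}

\begin{proposition}
\label{prop_uniq}
Let $\rho,m$ be finite non-negative measures on $\R^d$ such that
\begin{equation}
\label{dual}
\langle\rho,(\lambda+\Lambda)f\rangle=\langle m,f\rangle\qquad\text{for all }f\in\mathcal D.
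\end{equation}
Then $\langle\rho,g\rangle=\langle m,u\rangle$. In particular, $m$ determines $\rho$.
\end{proposition}

\begin{proof}
Let $\mathcal D_b$ be the set of $f\in C_b^\infty$ that are constant near $0$. Multiplying by $\zeta(\cdot/R)$ and letting $R\to\infty$, we extend \eqref{dual} to $\mathcal D_b$. Define
\begin{equation}
\label{G}
G:=\zeta\log\frac2{|x|}\quad\text{if }\nu\le\nu_\star,\qquad G:=-\zeta H-(1-\zeta)\quad\text{if }\nu>\nu_\star.
\end{equation}
By \eqref{harm}, in $\R^d\setminus\{0\}$ we have $\Lambda G\ge-C$ in the first case and $|\Lambda G|\le C$ in the second.

\textit{Step 1: Kato's inequality.} Let $w$ be a function of the form $s\,u+\delta G-\phi$, where $s\in\R$, $\delta>0$ and $\phi\in\mathcal D_b$. Let $t_1<t_2<w(0)\le+\infty$. Let $F$ be smooth, concave and non-decreasing, with $F(t)=t$ for $t\le t_1$ and $F$ constant for $t\ge t_2$. Then $F(w)\in\mathcal D_b$. By concavity, $\Lambda F(w)\ge F'(w)\Lambda w$ away from $0$. At the origin,
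$$
\Lambda F(w)(0)=J:=\int\big(F(t_2)-F(w(y))\big)K(y)\,dy\ge0.
$$
So \eqref{dual} yields
\begin{equation}
\label{kato}
\langle m,F(w)\rangle\ge\lambda\langle\rho,F(w)\rangle+\int_{\R^d\setminus\{0\}}F'(w)\Lambda w\,d\rho+J\rho(\{0\}).
\end{equation}

\textit{Step 2: $\rho(\{0\})=0$.} If $\nu\le\nu_\star$, take $w=\delta G$, $t_1=1$, $t_2=2$, and let $\delta\downarrow0$. If $\nu>\nu_\star$, take $w=G$ and let $t_1,t_2\uparrow0$. In both cases $F(w)$ stays bounded and $F'(w)\Lambda w$ stays bounded from below. By Fatou's lemma $J\to\infty$, because $\langle K\rangle=\infty$ and $\langle\zeta HK\rangle=\infty$, respectively. Hence $\rho(\{0\})=0$.

It follows that the linear functional
$$
T(w):=\int_{\R^d\setminus\{0\}}(\lambda+\Lambda)w\,d\rho-\langle m,w\rangle
$$
vanishes on $\mathcal D_b$. By \eqref{ell}, it remains to show that $T(u)=0$. We show that $T(u)\le0$; the same proof applies to $-u$.

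\textit{Step 3: the case $\nu\le\nu_\star$.} Let $\tau>0$. By continuity of $u$, there is $\phi\in\mathcal D_b$ with $\phi(0)=0$ and $w_0:=u-\phi\le u(0)+\tau$ on $\R^d$. Apply \eqref{kato} with
$$
w=w_0+\delta G,\qquad t_1=u(0)+2\tau,\qquad t_2=u(0)+3\tau,
$$
and let $\delta\downarrow0$. Away from $0$ we have $F(w)\to w_0$ and $F'(w)\to1$ boundedly, and $F'(w)\Lambda w\ge F'(w)\Lambda w_0-C\delta$. At the origin, $F(w)\le w_0(0)+3\tau$. Hence $T(u)=T(w_0)\le3\tau\,m(\{0\})$. Now let $\tau\downarrow0$.

\textit{Step 4: the case $\nu>\nu_\star$.} Let $\delta>0$. By Lemma \ref{lem_bc}, $u+\delta G<u(0)$ in a punctured neighbourhood of $0$. So there is $0\le\phi\in\mathcal D_b$ with $\phi(0)=0$ such that $w=u+\delta G-\phi$ satisfies $w(y)<w(0)$ for all $y\ne0$. Here $\Lambda w$ is bounded. Let $t_1,t_2\uparrow w(0)$ in \eqref{kato}. Then $F(w)\to w$ uniformly and $F'(w)\to1$ away from $0$, so $T(w)\le0$. That is, $T(u)\le-\delta T(G)$. Now let $\delta\downarrow0$.
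\end{proof}

We can now finish the proof of Theorem \ref{thm3}. Let $b_n$ be as in (ii), and put $\Lambda_n=A+b_n\cdot\nabla$ and $R_n=(\lambda+\Lambda_n)^{-1}$. For $f\in\mathcal D$ we have $\Lambda_nf\to\Lambda f$ uniformly, since $\nabla f$ has compact support in $\R^d\setminus\{0\}$.

Let $x_n\to x\in\R^d\cup\{\infty\}$. Every vague limit point of the measures $R_n(x_n,\cdot)$ satisfies \eqref{dual}, with $m=\delta_x$ if $x\in\R^d$ and $m=0$ if $x=\infty$. By Proposition \ref{prop_uniq}, $R_ng(x_n)\to u(x)$, where $u(\infty):=0$. The same holds along subsequences, and $\R^d\cup\{\infty\}$ is compact. Hence $R_ng\to u$ uniformly.

By density, $R_n$ converges strongly in $C_\infty$ to an operator $R$ that does not depend on $\{b_n\}$. From $R_n(\lambda+\Lambda_n)f=f$ we get $R(\lambda+\Lambda)f=f$ for $f\in\mathcal D$, so $R$ has dense range. The Trotter--Kato theorem gives (ii) and the existence part of (i). The resolvent kernel of any Feller semigroup as in (i) satisfies \eqref{dual} with $m=\delta_x$, so such a semigroup is unique.

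Finally, (ii) applies to $b_\eps$, and we let $\eps\downarrow0$ in Propositions \ref{prop_hk} and \ref{prop_hol}. The first gives \eqref{hk} by dominated convergence. It also shows that the measures $P_t^\eps(x,\cdot)$ are tight, so $P_t(x,\R^d)=1$. The second gives a bound on the total variation of $P_t(x,\cdot)-P_t(x',\cdot)$, which is the H\"older estimate in (iii).\hfill\qed

\section{Proof of Theorem \ref{thm4}}

\textit{Step 1: uniqueness.} Let $X$ be a weak solution, for any $\nu>0$. By It\^o's formula, $f(X_t)+\int_0^t\Lambda f(X_s)ds$ is a martingale for $f\in\mathcal D$. Let $s\ge0$ and let $E$ be an event determined at time $s$. The measures
$$
m=\mathbb P(E,\,X_s\in\cdot\,),\qquad\rho=\int_0^\infty e^{-\lambda t}\,\mathbb P(E,\,X_{s+t}\in\cdot\,)\,dt
$$
satisfy \eqref{dual} for every $\lambda>0$. Proposition \ref{prop_uniq}, uniqueness of the Laplace transform and right continuity give
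$$
\mathbb E[\mathbf 1_Eg(X_{s+t})]=\mathbb E[\mathbf 1_EP_tg(X_s)],\qquad g\in C_c^\infty.
$$
So $X$ is Markov with semigroup $P_t$. In particular, a.s.\ it spends zero time at the origin.

\textit{Step 2: existence.} Let $\nu<\nu_\sharp$, that is, $\gamma>\alpha-1$. Choose $p>1$ with $\beta:=p(\alpha-1)<\gamma\wedge\alpha$. Let $X^\eps$ solve \eqref{sde} with drift $b_\eps$, and put $Y^\eps_t=\int_0^tb_\eps(X_s^\eps)ds$. By \eqref{reg} and Proposition \ref{prop_hk},
\begin{equation}
\label{mom}
\mathbb E|b_\eps(X^\eps_s)|^p\le C\,\mathbb E|X_s^\eps|^{-\beta}\le Cs^{-\frac\beta\alpha},
\end{equation}
which is locally integrable in $s$. Hence the laws of $(Y^\eps,Z)$ are tight in $C([0,\infty))\times D([0,\infty))$. By Skorokhod's representation theorem we may assume that, along a sequence, copies $(Y^n,Z^n)$ converge a.s.\ to some $(Y,Z)$.

Put $X=x-Y+Z$. Then $X^n_s\to X_s$ a.e.\ in time and in the probability space. By \eqref{mom} and Fatou's lemma, $X_s\ne0$ a.e. So $b_{\eps_n}(X^n_s)\to b(X_s)$ a.e., and by \eqref{mom} also in $L^1$ over bounded time intervals. Thus $Y_t=\int_0^tb(X_s)ds$. The independence of the increments of $Z^n$ from the past of $(Y^n,Z^n)$ passes to the limit. So $(X,Z)$ is a weak solution, which proves (i).

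\textit{Step 3: a supermartingale bound.} Let $\nu>\nu_\star$, let $X$ be a weak solution, and put $H_\eps=H*\eta_\eps$. By \eqref{power}, $|AH_\eps|\lesssim|\cdot|^{-\gamma}*\eta_\eps\lesssim|y|^{-\gamma}$. Also $|\nabla H_\eps(y)|\lesssim|y|^{\sigma-1}$; for $|y|\le2\eps$ this follows from $\nabla H_\eps(0)=0$ and $|\nabla^2H_\eps|\lesssim\eps^{\sigma-2}$. Hence $|\Lambda H_\eps|\lesssim|y|^{-\gamma}$, and $\Lambda H_\eps\to0$ in $\R^d\setminus\{0\}$ by \eqref{harm}.

Let $\tau_n=\inf\{t\mid\int_0^t|X_s|^{-\gamma}ds\ge n\}$. The local martingale $H_\eps(X_t)+\int_0^t\Lambda H_\eps(X_s)ds$, stopped at $\tau_n$, is bounded from below. So it is a supermartingale. Letting $\eps\downarrow0$, by dominated convergence and Fatou's lemma,
\begin{equation}
\label{super}
\mathbb EH(X_{\tau\wedge\tau_n})\le H(x)\qquad\text{for every bounded stopping time }\tau.
\end{equation}

\textit{Step 4: proof of {\rm(ii)}.} If $\gamma\le\alpha-1$, then $|y|^{-\gamma}\le1+|q(y)|$ for $y\ne0$. By Step 1 and the definition of a weak solution, $\tau_n\to\infty$ a.s. So \eqref{super} and Fatou's lemma give $P_tH(x)\le H(x)$ for all $t$. But \eqref{hk} gives $P_tH(x)\gtrsim t^{\sigma/\alpha}$ for $t\ge|x|^\alpha$, a contradiction.

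\textit{Step 5: proof of {\rm(iii)}.} Let $\nu>\nu_\star$, and let $E$ be the event that $\inf_{s\le t}|X_s|>0$ for all $t$. On $E$ we have $\tau_n\to\infty$. The exit time $\tau'$ of $X$ from $B_R$ is a.s.\ finite, because $X$ has the same jumps as $Z$. Apply \eqref{super} to $\tau=\tau'\wedge t$ and let $n,t\to\infty$. This gives $R^\sigma\mathbb P(E)\le H(x)$ for all $R$, so $\mathbb P(E)=0$.

Let $\nu\le\nu_\star$. Take $G$ from \eqref{G}, and $F$ as in \eqref{kato} with $t_1=n$, $t_2=n+1$. Then $0\le F(G)\in\mathcal D$ and $\Lambda F(G)\ge-C$, with $C$ independent of $n$. Optional stopping gives
$$
n\,\mathbb P\big(\sup_{s\le t}G(X_s)>n\big)\le G(x)+Ct.
$$
It remains to let $n\to\infty$.\hfill\qed

\section{Proof of Corollary \ref{cor1}}
\label{sect_cor1}

Identify $\Pi^d$ with $(-2,2]^d$. Let $h>0$ be periodic, equal to $|x|^{\alpha-d}$ in $B_1$, and smooth away from the lattice. The functions $h-|x|^{\alpha-d}$ and $\log h-\log|x|^{\alpha-d}$ vanish in $B_1$ and are integrable against $\psi$. Hence, on $\Pi^d\setminus\{0\}$,
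$$
A\log h=V_\star+O(1),\qquad Ah/h=O(1).
$$
Integrate \eqref{picone} with $w=e^u$ against $\frac12K(x-y)$ over $x\in\Pi^d$, $y\in\R^d$, $|x-y|>\delta$, and drop the $D$ terms. The truncated versions of $A\log h$ and $Ah/h$ are $O(|x|^{-\alpha})$ uniformly in $\delta$. Letting $\delta\downarrow0$, we get
$$
\langle Au,e^u\rangle\ge\langle V_\star,e^u\rangle-C\langle e^u\rangle.
$$
Since $\Div b=\frac\nu{\nu_\star}V_\star+O(1)$, this gives \eqref{torus} for $\nu\le\nu_\star$.

For the converse take $u_\eps=(\log h)*\eta_\eps$. On $B_{2\eps}$ we have $|Au_\eps|\le C\eps^{-\alpha}$ and $e^{u_\eps}\le C\eps^{\alpha-d}$. For $2\eps<|x|<\frac12$,
$$
Au_\eps=V_\star\big(1+O(\eps/|x|)\big)+O(1),\qquad e^{u_\eps}=|x|^{\alpha-d}\big(1+O(\eps/|x|)\big).
$$
Elsewhere both functions are bounded. With $N_\eps=(d-\alpha)|S^{d-1}|\log\frac1\eps$, it follows that
$$
\langle Au_\eps,e^{u_\eps}\rangle=\nu_\star N_\eps+O(1),\qquad\langle\Div b,e^{u_\eps}\rangle=\nu N_\eps+O(1),\qquad\langle e^{u_\eps}\rangle=O(1).
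$$
So \eqref{torus} forces $\nu\le\nu_\star$.\hfill\qed

\section{Proof of Corollary \ref{cor2}}

\textit{Step 1.} By the Taylor expansion of $\cosh$, the norm of $\mathbb H$ is equivalent to $\sup_{s\ge2}s^{-1}\|f\|_s$. Let $r=t^{1/\alpha}\le1$, and fix $p_0>2\vee\frac d\gamma$. By \eqref{hk},
$$
|P_tf|\lesssim\psi_t*|f|+\psi_t*\big(|f|\Phi(\cdot/r)\mathbf 1_{B_r}\big).
$$
Let $s\ge2$ and $p=s\vee p_0$. H\"older's inequality gives $\|f\Phi(\cdot/r)\mathbf 1_{B_r}\|_1\le Cr^{d-d/p}\|f\|_p$, and $\|\psi_t\|_s\le Cr^{d/s-d}$, with $C$ independent of $s$. Hence $\|P_tf\|_s\le C(\|f\|_s+\|f\|_p)$. So the operators $P_t$, $t\le1$, are uniformly bounded in the norm of $\mathbb H$.

For $f\in C_c^\infty$ and $t\le1$, \eqref{hk} gives $|P_tf|\le C_f\psi$, and $P_tf\to f$ uniformly as $t\downarrow0$. Thus $P_tf\in C_\infty\cap L^2\subset\mathbb H$, and $P_tf\to f$ in $L^2\cap L^\infty$, hence in $\mathbb H$. The first claim follows by density.

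\textit{Step 2.} Let $\nu\le\nu_\star$, and put $b_n=b*\eta_{1/n}$, $\Lambda_n=A+b_n\cdot\nabla$, $P^n_t=e^{-t\Lambda_n}$. These drifts satisfy \eqref{hardy}, and $|b_n|\lesssim|x|^{1-\alpha}$. So $\Lambda_n\ell$ and $\Lambda_ne^\ell$ are bounded uniformly in $n$.

Let $f\in\mathcal U$. From $P_t^n\ell=\ell-\int_0^tP^n_s\Lambda_n\ell\,ds$ we see that $P^n_tf\in\mathcal U$. By \eqref{hardy},
$$
\frac d{dt}\big\langle e^{P^n_tf}\big\rangle=-\big\langle\Lambda_nP_t^nf,e^{P^n_tf}\big\rangle\le0.
$$
By Theorem \ref{thm3}, $P^n_t(x,\cdot)\to P_t(x,\cdot)$ weakly. The bound $P_t^ne^\ell\le e^\ell+Ct$ makes $f$ uniformly integrable with respect to these measures. Hence $P_t^nf\to P_tf$ pointwise, and Fatou's lemma completes the proof.\hfill\qed

\end{document}
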